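\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\inj}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Explicit cocycles on the boundary in all degrees]{Explicit cocycles on the Furstenberg boundary for all semisimple Lie groups and in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

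\begin{document}

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite center. By a theorem of Monod, the measurable cohomology of the action of $G$ on its Furstenberg boundary is an extension of the cohomology of $G$ by extra classes coming from a maximal split torus. Bucher and Savini wrote down cocycles for the extra classes in degrees at most $4$ for two families of groups, and conjectured that a nonzero extra class is never bounded. We give closed formulas for every $G$ and every degree, complete them to explicit cocycles for the whole cohomology of the boundary, and prove the conjecture. In fact, our cocycles for the extra classes have the smallest possible order of growth. Combined with the surjectivity theorem of Kupers, Rudenko and Sierra, this shows that a class on the boundary is bounded if and only if two explicit residues vanish.
\end{abstract}

\maketitle

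\section{Introduction}

Throughout, $G$ is a non-compact connected semisimple Lie group with finite center and $G=NAK$ is an Iwasawa decomposition. We write $P=MAN$ for the minimal parabolic subgroup, $\fa$ for the Lie algebra of $A$, and $w_0$ for the longest element of the Weyl group $W$. The symmetric space $Y=G/K$ has base point $o=K$, and the Furstenberg boundary $X=G/P$ has the two distinguished points $x^+=P$ and $x^-=w_0P$.

The homogeneous complexes $L^0(G^{*+1})^G$ and $L^0(X^{*+1})^G$ of invariant real measurable function classes have cohomology $H^*_m(G)$ and $H^*_m(G\curvearrowright X)$. By the theorems of Austin--Moore \cite[Theorem A]{AM} and van Est, the first is the algebra $\Omega^*(Y)^G$ of invariant differential forms. The orbit map of $x^+$ induces the evaluation map
$$ev:H^*_m(G\curvearrowright X)\longrightarrow H^*_m(G),$$
whose kernel we denote by $NH^*$. Put $\Lambda^p=(\wedge^p\fa^*)^{w_0}$ for $p\geq1$ and $\Lambda^p=0$ for $p\leq0$. We quote Monod's theorem in the form given in \cite[Theorem 1 and Section 2]{BS}.

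\begin{thm}[{\cite[Theorem B]{Monod}}]\label{thm Monod}
The map $ev$ is onto, and in every degree $k$ there is an exact sequence
\begin{equation}\label{SES}
0\longrightarrow\Lambda^{k-2}\overset{\inj}{\longrightarrow}NH^k\longrightarrow\Lambda^{k-1}\longrightarrow0 .
\end{equation}
\end{thm}

Let $\Alt f$ be the signed sum of a cochain $f$ over all permutations of its variables, without normalizing factor, and call $f$ \emph{non-alternating} if $\Alt f=0$. Bucher and Savini showed in \cite{BSalt} that the two ends of \eqref{SES} are the non-alternating and the alternating parts of $NH^k$.

The maps in \eqref{SES} come from higher differentials of a spectral sequence. In \cite{BS}, Bucher and Savini express them through contracting homotopies and carry out the computation in degrees $3$ and $4$ for products of groups $\mathrm{Isom}^+(\mathbb H^n)$, and in degrees $2$ and $3$ for $\mathrm{SL}(3,\R)$ and $\mathrm{SL}(3,\mathbb C)$. The first such cocycle, for $\mathrm{PSL}(2,\R)^2$, is in \cite{Monod}. The purpose of this paper is to remove the restrictions on both the group and the degree.

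\subsection{The kernel of the evaluation map}\label{intro kernel}

Our formulas involve a single $\fa$-valued function of three boundary points. For $x=\kappa P$ with $\kappa\in K$, the vector-valued Busemann function $h_x:Y\to\fa$ is given by
$$h_x(\kappa n e^{u}o)=u\qquad(n\in N,\ u\in\fa).$$
A pair of the form $(x,x')=(gx^+,gx^-)$ is called \emph{opposite}. It determines the maximal flat $F_{x,x'}=gAo=F_{x',x}$. Any point $x''$ opposite to $x$ can be written as $gnx^-$ with a unique $n\in N$. For a simple root $\gamma$, let $n_\gamma$ be the component of $\log n$ in the root space $\mathfrak g_\gamma$, on which we fix an $M$-invariant Euclidean norm. If no $n_\gamma$ vanishes, set
\begin{equation}\label{def pi}
\pi(x,x';x'')=ge^uo,\qquad\text{where }\gamma(u)=\log\|n_\gamma\|\text{ for all simple roots }\gamma .
\end{equation}
A triple is \emph{generic} if $\pi$ is defined on all its orderings. We then let $\pr(x,x';x'')\in F_{x,x'}$ be the midpoint of $\pi(x,x';x'')$ and $\pi(x',x;x'')$, and put
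$$\lambda(x;x',x'')=h_x\bigl(\pr(x,x';x'')\bigr)\in\fa .$$
Equivariant projections of boundary points to maximal flats were first constructed in \cite{BSproj}, by a different formula. Finally, for $\alpha\in\wedge^p\fa^*$ we write
$$\alpha[u_0,\dots,u_p]=\alpha(u_1-u_0,\dots,u_p-u_0).$$

\begin{thm}\label{thm I}
Let $k\geq3$ and $\beta\in\Lambda^{k-2}$. The class $\inj(\beta)$ is represented by the $G$-invariant non-alternating cocycle
$$I_\beta(x_0,\dots,x_k)=\sum_{0\leq i<j\leq k}(-1)^{i+j+k}\,\beta\bigl[\lambda(x_i;x_j,x_l)\bigr]_{l\neq i,j},$$
where the indices $l$ are listed in increasing order.
\end{thm}

This is a sum of $\binom{k+1}{2}$ evaluations of $\beta$. For products of hyperbolic spaces, the method of \cite{BS} leads to $3^{k-2}$ of them (see the remark after Theorem 3 there).

\begin{thm}\label{thm S}
Let $k\geq2$. Given $(x_0,\dots,x_k)$, put $\lambda_{j,l}=\lambda(x_0;x_j,x_l)$, and let $m_n$ be the mean of the vectors $\lambda_{j,l}$ with $j,l\in\{n,\dots,k\}$ distinct. For every $\alpha\in\Lambda^{k-1}$, the function
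$$S_\alpha=-\Alt\ \sum_{n=1}^{k-1}\frac1{(k-n)!}\,\alpha[m_1,\dots,m_n,\lambda_{n,n+1},\dots,\lambda_{n,k}]$$
is a $G$-invariant alternating cocycle, and $\alpha\mapsto[S_\alpha]$ is a section of \eqref{SES}.
\end{thm}

Geometrically, $I_\beta$ is a sum over the edges of an ideal simplex, like a Dehn invariant. The cocycle $S_\alpha$ is a sum over the vertices of the $\alpha$-volume of a truncated simplex seen from that vertex. Sums of the second kind are familiar from Goncharov's work on configurations \cite{Gon}.

\subsection{The whole cohomology of the boundary}

Since opposite pairs form a conull orbit, $H^0_m(G\curvearrowright X)=\R$ and $H^1_m(G\curvearrowright X)=0$. Let $k\geq2$. In \eqref{def V} we attach to each $\omega\in\Omega^k(Y)^G$ an alternating cocycle $V_\omega$ on $X$. It is a finite sum of integrals, over compact simplices, of $\omega$ and of canonical primitives of $\omega$. Like $I_\beta$ and $S_\alpha$, it is continuous on an open conull set. The existence of alternating representatives with this property was shown in \cite{BScont}.

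We can also read off the class of an arbitrary $k$-cocycle $c$. Freezing one or two variables at fixed points of $A$ gives two $A$-invariant cocycles
\begin{equation}\label{def r}
\begin{aligned}
r_1c&=c(x^+,\cdot)-\frac1{|W|}\sum_{w\in W}c(wx^+,\cdot),\\
r_2c&=\frac{(-1)^{k+1}}2\bigl(c(x^+,x^-,\cdot)+c(x^-,x^+,\cdot)\bigr).
\end{aligned}
\end{equation}
Their periods along tori, defined in Subsection \ref{sec periods}, depend only on the class $\xi=[c]$. We call them the \emph{residues} $R_1\xi$ and $R_2\xi$. For $k=2$ we set $R_2=0$ and $I_0=0$.

\begin{thm}\label{thm all}
For every $k\geq2$ the map
$$\begin{array}{rcl}
\Omega^k(Y)^G\oplus\Lambda^{k-1}\oplus\Lambda^{k-2}&\longrightarrow&H^k_m(G\curvearrowright X)\\
(\omega,\alpha,\beta)&\longmapsto&[V_\omega+S_\alpha+I_\beta]
\end{array}$$
is an isomorphism with inverse $(ev,R_1,R_2)$. If $\xi,\xi'$ have positive degree and evaluate to $\omega,\omega'$, then $\xi\cup\xi'=[V_{\omega\wedge\omega'}]$.
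\end{thm}

\subsection{Bounded and unbounded classes}

Replacing $L^0$ by $L^\infty$ gives the bounded cohomology $H^*_{m,b}$, together with comparison maps to $H^*_m$. Evaluation is an isomorphism in bounded cohomology \cite[Corollary 7.5.9]{MonodBook}. We call a class \emph{bounded} if it has an essentially bounded representative.

Monod asked whether the comparison map of $G$ is an isomorphism. Bucher and Savini split the injectivity into two statements. One is the injectivity of the comparison map of the action \cite[Conjecture 7]{BS}. The other is the following.

\begin{conj}[{\cite[Conjecture 8]{BS}}]\label{conj}
No nonzero class in $NH^*$ is bounded.
\end{conj}

This holds in degree $2$ by \cite{BM}, and it is proved in \cite{BS} in degree $3$ for the groups treated there. A variant of it is the first condition of the criterion \cite[Proposition 3]{BScont}. Recently Kupers, Rudenko and Sierra proved that the comparison map of $G$ is always surjective \cite{KRS1}, and that it is not injective for $\mathrm{SL}(3,\mathbb C)$ in degree $5$ \cite{KRS2}. Since $NH^5=0$ for that group, their example refutes \cite[Conjecture 7]{BS} but does not bear on Conjecture \ref{conj}.

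We prove Conjecture \ref{conj} in a sharp quantitative form. Let $\nu$ denote the $K$-invariant probability measure on $X$ as well as its powers. Let $|\alpha|$ be the maximum of a form $\alpha$ on tuples of unit vectors of $\fa$.

\begin{thm}\label{thm growth}
For every $k\geq2$ there is a constant $C=C(G,k)$ with the following property. Let $\xi\in H^k_m(G\curvearrowright X)$ have residues $\alpha=R_1\xi$ and $\beta=R_2\xi$, and put $\rho(t)=|\alpha|t^{k-1}+|\beta|t^{k-2}$. Then for all $t\geq1$:
\begin{enumerate}
\item every measurable cocycle $c$ representing $\xi$ satisfies $\nu\{|c|\geq\rho(t)\}\geq e^{-Ct}$;
\item $\nu\{|S_\alpha+I_\beta|>\rho(t)\}\leq Ce^{-t/C}$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for every $G$ and in every degree.
\end{thm}

Thus evaluation always identifies the kernels of the two comparison maps. Adding the surjectivity theorem of \cite{KRS1}, which is used nowhere else in this paper, we obtain the growth of every class. Let $\|\xi\|_r$ be the infimum of the $L^r(\nu)$-norms of the cocycles representing $\xi$.

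\begin{cor}\label{cor}
Let $k\geq2$. A class $\xi\in H^k_m(G\curvearrowright X)$ is bounded if and only if $R_1\xi=0$ and $R_2\xi=0$. Hence the bounded classes are the classes $[V_\omega]$, and they form a complement of $NH^k$. For the other classes, as $r\to\infty$,
$$\|\xi\|_r\asymp\begin{cases}r^{k-1}&\text{if }R_1\xi\neq0,\\ r^{k-2}&\text{if }R_1\xi=0\text{ and }R_2\xi\neq0.\end{cases}$$
\end{cor}

We do not claim that the cocycle $V_\omega$ itself is bounded.

\subsection*{Plan of the paper}
Our method is to define each cocycle on tuples of points of the disjoint union $X\sqcup Y$. Section \ref{sec ss} shows that such a cocycle contains all the steps of the diagram chase in Monod's spectral sequence. In Section \ref{sec cocycles} we construct the three families of cocycles and prove Theorems \ref{thm I} and \ref{thm S}. Section \ref{sec residues} treats the residues and contains the proofs of Theorems \ref{thm all} and \ref{thm growth} and of Corollary \ref{cor}. In Section \ref{sec examples} we compare our formulas with those of \cite{BS}.

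\section{Mixed cocycles and Monod's spectral sequence}\label{sec ss}

\subsection{Busemann functions and projections}

The Iwasawa decomposition shows that
\begin{equation}\label{h equiv}
h_{gx}(gy)-h_x(y)\quad\text{does not depend on }y\in Y .
\end{equation}
Since $W$ has representatives in $K$, we also have
\begin{equation}\label{h flat}
h_{wx^+}(e^uo)=w^{-1}u\qquad(w\in W,\ u\in\fa).
\end{equation}
It follows that for every opposite pair
\begin{equation}\label{h opp}
h_{x'}-w_0h_x\quad\text{is constant on }F_{x,x'}.
\end{equation}

The element $g$ in \eqref{def pi} is unique up to right multiplication by some $ma\in MA$. This change replaces $n$ by $(ma)^{-1}n(ma)$, hence $u$ by $u-\log a$, and it does not move the point $ge^uo$. So $\pi$ and $\pr$ are well defined, continuous and $G$-equivariant on the set of generic triples, which is open and conull. For $y\in Y$, we define $\pr(x,x';y)$ to be the point of $F_{x,x'}$ nearest to $y$. In all cases $\pr$ is symmetric in its first two variables.

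We will use the following classical fact twice. It also accounts for the vanishing of the restriction from $G$ to $P$ in \cite[Corollary 3.2]{Monod}.

\begin{lem}\label{lem W}
For $p\geq1$ we have $(\wedge^p\fa^*)^W=0$.
\end{lem}

\begin{proof}
Let $\alpha$ be invariant and let $H$ be a coroot. If $u_2,\dots,u_p$ are orthogonal to $H$, the reflection in $H^\perp$ changes the sign of $\alpha(H,u_2,\dots,u_p)$. Thus $\alpha(H,\cdot)=0$, and the coroots span $\fa$.
\end{proof}

\subsection{The differentials}

We use the conventions of \cite[Sections 2 and 3]{BS}. On
$$C^{p,q}=L^0(G^{p+1},L^0(X^q))^G$$
let $d^\uparrow$ be the homogeneous differential in the group variables, and let $d^\rightarrow$ be $(-1)^{p+1}$ times the homogeneous differential $d_X$ in the boundary variables. For $q=1,2$, a $d^\uparrow$-cocycle in $C^{p,q}$ \emph{represents} $\alpha\in\Lambda^p$ if it is $d^\uparrow$-cohomologous to
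\begin{equation}\label{standard}
(g_0,\dots,g_p)(x_1,\dots,x_q)\longmapsto\alpha[h_{x_1}(g_0o),\dots,h_{x_1}(g_po)].
\end{equation}

The maps of \eqref{SES} are defined as follows. Suppose that $f_q\in C^{k-q,q}$, for $q_0\leq q\leq k$, satisfy $d^\uparrow f_{q_0}=0$ and $d^\rightarrow f_q=d^\uparrow f_{q+1}$ for $q<k$. Then $d^\rightarrow f_k$ is independent of the group variable and is a $k$-cocycle on $X$. If $q_0=2$ and $f_2$ represents $\beta$, its class is $\inj(\beta)$. If $q_0=1$ and $f_1$ represents $\alpha$, its class lies in $NH^k$ and projects to $\alpha$.

\begin{dfn}
In a tuple of points of $X\sqcup Y$, we call the entries in $X$, and their indices, \emph{ideal}, and the others \emph{finite}. The tuple is \emph{generic} if any two ideal entries are opposite and any three form a generic triple. A \emph{mixed $k$-cocycle} is a continuous $G$-invariant function $c$ on generic $(k+1)$-tuples such that $dc=0$ on all generic $(k+2)$-tuples.
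\end{dfn}

A mixed $k$-cocycle $c$ restricts to a cocycle $c|_X$ on $X$. For $0\leq q\leq k$ it also defines $c_q\in C^{k-q,q}$ by
$$c_q(g_0,\dots,g_{k-q})(x_1,\dots,x_q)=c(x_1,\dots,x_q,g_0o,\dots,g_{k-q}o).$$

\begin{lem}\label{lem chase}
Let $c$ be a mixed $k$-cocycle, $k\geq2$.
\begin{enumerate}
\item We have $ev[c|_X]=[c_0]$.
\item If $c_0=0$ and $c_1$ represents $\alpha\in\Lambda^{k-1}$, then $[c|_X]\in NH^k$ projects to $\alpha$.
\item If $k\geq3$, $c_0=0$, $c_1=0$ and $(-1)^{k+1}c_2$ represents $\beta\in\Lambda^{k-2}$, then $[c|_X]=\inj(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $c_0-ev(c|_X)$ is the coboundary of the prism cochain
$$\sum_{n=0}^{k-1}(-1)^nc(g_0x^+,\dots,g_nx^+,g_no,\dots,g_{k-1}o),$$
which is defined almost everywhere. This proves (1).

On a tuple of $q+1$ ideal points followed by $k-q+1$ finite points, the cocycle identity reads $d_Xc_q=(-1)^qd^\uparrow c_{q+1}$ for $q<k$, and $d_Xc_k=(-1)^kc|_X$ for $q=k$. With $\epsilon=(-1)^{k+1}$, this says that $d^\rightarrow c_q=\epsilon\,d^\uparrow c_{q+1}$ and $d^\rightarrow c_k=\epsilon\,c|_X$. The cochains $f_q=\epsilon^{q-1}c_q$ therefore satisfy $d^\rightarrow f_q=d^\uparrow f_{q+1}$ and $d^\rightarrow f_k=\epsilon^kc|_X=c|_X$. This gives (2) and (3).
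\end{proof}

\section{Explicit cocycles}\label{sec cocycles}

\subsection{Truncated simplices}

In this section a chain in a set $E$ is a finite linear combination of symbols $[e_0,\dots,e_n]$, alternating in the $e_j\in E$. The boundary of a $0$-chain is the sum of its coefficients. The cone $e*[e_0,\dots,e_n]=[e,e_0,\dots,e_n]$ then satisfies $\partial(e*B)=B$ whenever $\partial B=0$.

A form $\alpha\in\wedge^p\fa^*$, $p\geq1$, defines a translation invariant functional on the $p$-chains of $\fa$. This functional vanishes on boundaries, because $\alpha[u_0,\dots,u_p]=\sum_n(-1)^n\alpha(u_0,\dots,\widehat{u_n},\dots,u_p)$.

For a finite ordered set $L$, let $\eps_L(j_1,\dots,j_n)$ be the sign of the permutation which moves $j_1,\dots,j_n$ to the front, in this order, and keeps the order of the other elements. Thus
$$\eps_L(j,l)=\eps_L(j)\,\eps_{L\setminus j}(l)=-\eps_L(l,j).$$
We abbreviate $L\setminus\{j,l\}$ to $L\setminus jl$.

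Fix a generic tuple $z=(z_j)_{j\in J}$ in $X\sqcup Y$ and an ideal index $i$. The next construction has two versions: either $E=\fa$ and $\phi=h_{z_i}$, or $E=Y$ and $\phi$ is the identity of $Y$. In both, a finite family of points of $E$ has a barycenter, the minimizer of the sum of the squared distances.

For an ideal index $j\neq i$ and a nonempty $L\subset J\setminus ij$, put
$$\Sigma_{ij}(L)=\bigl[\phi(\pr(z_i,z_j;z_l))\bigr]_{l\in L}.$$
For finite $j$ put $\Sigma_{ij}(L)=0$. For nonempty $L\subset J\setminus i$ we define a chain of degree $|L|-1$ recursively by
$$T_i(L)=\begin{cases}[\phi(z_l)]_{l\in L}&\text{if $L$ has no ideal index,}\\0&\text{if $L$ consists of one ideal index,}\\ m_i(L)*B_i(L)&\text{otherwise.}\end{cases}$$
Here $m_i(L)$ is the barycenter of the points $\phi(\pr(z_i,z_j;z_l))$ with $j,l\in L$ distinct and $j$ ideal, and for $|L|\geq2$
$$B_i(L)=\sum_{j\in L}\eps_L(j)\bigl(T_i(L\setminus j)-\Sigma_{ij}(L\setminus j)\bigr).$$
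One should picture $T_i(L)$ as a simplex whose ideal vertices have been cut off, the $\Sigma_{ij}$ being the new faces. For a finite index $i$ we declare all these chains to be $0$.

\begin{lem}\label{lem T}
If $|L|\geq2$, then $\partial T_i(L)=B_i(L)$.
\end{lem}

\begin{proof}
This is clear if $i$ is finite or if $L$ has no ideal index. Otherwise we must show that $\partial B_i(L)=0$. If $L=\{j<l\}$, then
$$B_i(L)=\bigl(T_i(l)+\Sigma_{il}(j)\bigr)-\bigl(T_i(j)+\Sigma_{ij}(l)\bigr),$$
and each bracket is a single point, whatever the types of $j$ and $l$. If $|L|\geq3$, induction gives
$$\partial B_i(L)=\sum_{j\neq l}\eps_L(j,l)\bigl(T_i-\Sigma_{il}-\Sigma_{ij}\bigr)(L\setminus jl).$$
This vanishes because the bracket is symmetric in $j,l$ and the sign is antisymmetric.
\end{proof}

We distinguish the two versions by a superscript $\fa$ or $Y$. By induction, $T_i(L)$ depends only on $z_i$ and $(z_l)_{l\in L}$, it is alternating in the latter, and its vertices vary continuously. When $z$ is replaced by $gz$, the chains in $Y$ are moved by $g$, and by \eqref{h equiv} the chains $T_i^\fa$ and $\Sigma^\fa_{ij}$ are translated. The symmetry of $\pr$ and \eqref{h opp} give
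\begin{equation}\label{sym}
\Sigma^Y_{ij}(L)=\Sigma^Y_{ji}(L),\qquad\alpha\bigl(\Sigma^\fa_{ij}(L)\bigr)=\alpha\bigl(\Sigma^\fa_{ji}(L)\bigr)\quad\text{for }\alpha\in\Lambda^{|L|-1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm I}}

For a generic tuple $z$ in $X\sqcup Y$ indexed by $J=\{0,\dots,k\}$, set
$$I_\beta(z)=(-1)^{k+1}\sum_{i<j}\eps_J(i,j)\,\beta\bigl(\Sigma^\fa_{ij}(J\setminus ij)\bigr).$$
This function is continuous and $G$-invariant. It extends the function in the theorem, since $\eps_J(i,j)=(-1)^{i+j-1}$ for $i<j$. By \eqref{sym} each summand is invariant under a transposition of the variables, so $\Alt I_\beta=0$.

Now let $|J|=k+2$. As $\eps_J(l,i,j)=\eps_J(i,j,l)$, we get
$$dI_\beta(z)=(-1)^{k+1}\sum_{i<j}\eps_J(i,j)\,\beta\bigl(\partial\Sigma^\fa_{ij}(J\setminus ij)\bigr)=0 .$$
So $I_\beta$ is a mixed cocycle. It vanishes on tuples with at most one ideal entry, and
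$$(-1)^{k+1}I_\beta(x,x',y_0,\dots,y_{k-2})=\beta[u'_0,\dots,u'_{k-2}],\qquad u'_l=h_x(\pr(x,x';y_l)).$$
Put $u_l=h_x(y_l)$. The last expression differs from $\beta[u_0,\dots,u_{k-2}]$ by the $d^\uparrow$-coboundary of $\sum_n(-1)^n\beta[u_0,\dots,u_n,u'_n,\dots,u'_{k-3}]$, and this cochain is $G$-invariant by \eqref{h equiv}. Lemma \ref{lem chase}(3) finishes the proof. \qed

\begin{rem}
The symmetry of $\pr$ was needed only for $\Alt I_\beta=0$. Using $\pi$ instead of $\pr$ on ideal triples therefore gives another representative of $\inj(\beta)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm S}}

For $J=\{0,\dots,k\}$, set
\begin{equation}\label{def S}
S_\alpha(z)=\sum_{i\in J}\eps_J(i)\,\alpha\bigl(T^\fa_i(J\setminus i)\bigr).
\end{equation}
This function is continuous, $G$-invariant and alternating.

\subsubsection*{Computation of $dS_\alpha$}
Let $|J|=k+2$. By Lemma \ref{lem T},
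\begin{align*}
dS_\alpha(z)&=-\sum_{i\neq j}\eps_J(i,j)\,\alpha\bigl(T^\fa_i(J\setminus ij)\bigr)\\
&=-\sum_i\eps_J(i)\,\alpha\bigl(\partial T^\fa_i(J\setminus i)\bigr)-\sum_{i\neq j}\eps_J(i,j)\,\alpha\bigl(\Sigma^\fa_{ij}(J\setminus ij)\bigr).
\end{align*}
The first sum vanishes term by term, and the second vanishes by \eqref{sym}. So $S_\alpha$ is a mixed cocycle. It is zero on $Y^{k+1}$, and
\begin{equation}\label{S one}
S_\alpha(x,y_0,\dots,y_{k-1})=\alpha[h_x(y_0),\dots,h_x(y_{k-1})].
\end{equation}
By Lemma \ref{lem chase}(2), its class on $X$ lies in $NH^k$ and projects to $\alpha$.

\subsubsection*{Computation of $S_\alpha$ on $X$}
Suppose that all $k+1$ entries are ideal. Unwinding the recursion for $T_i^\fa$ turns \eqref{def S} into
$$-\sum_{n=1}^{k-1}\ \sum_{i,j_1,\dots,j_n}\eps_J(i,j_1,\dots,j_n)\,\alpha\bigl(m_i(L_1)*\dots*m_i(L_n)*\Sigma^\fa_{ij_n}(L_{n+1})\bigr),$$
where the indices are distinct and $L_a=J\setminus\{i,j_1,\dots,j_{a-1}\}$. There are $(k-n)!$ permutations of $J$ beginning with $i,j_1,\dots,j_n$. Since $\Sigma^\fa_{ij_n}$ is alternating, they all contribute the same term to $\Alt\alpha[m_1,\dots,m_n,\lambda_{n,n+1},\dots,\lambda_{n,k}]$, namely the summand displayed above. This is the formula of the theorem. \qed

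\subsection{An explicit section of the evaluation map}

Fix $\omega\in\Omega^k(Y)^G$ with $k\geq2$. Recall that $\omega$ is closed.

\begin{lem}\label{lem eta}
The pullback of $\omega$ to $Ao$ is zero. There is a $G$-equivariant family $(\eta_x)_{x\in X}$ of primitives of $\omega$, linear in $\omega$, such that the pullback of $\eta_x$ to every flat $F_{x,x'}$ is zero.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem W}. Identify $Y$ with $NA$, and let $H\in\fa$ be the vector on which all simple roots equal $1$. As a left invariant vector field on $NA$, it is $P$-invariant and tangent to $Ao$. Let $\Omega'$ be the space of $P$-invariant forms with zero pullback to $Ao$. It contains $\omega$ and is stable under $d$ and the contraction $\iota_H$.

The Lie derivative $\mathcal L_H=d\iota_H+\iota_Hd$ acts as a derivation on the left invariant forms $\wedge(\fa\oplus\mathfrak n)^*$. It is $0$ on $\fa^*$, and it is multiplication by $-\gamma(H)<0$ on $\mathfrak g_\gamma^*$ for every positive root $\gamma$. Hence it is invertible on $\Omega'$. The form $\eta=\mathcal L_H^{-1}\iota_H\omega\in\Omega'$ satisfies $d\eta=\omega$, and we put $\eta_{gx^+}=g_*\eta$.
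\end{proof}

To integrate forms over chains in $Y$, we realize $[y_0,\dots,y_n]$ as the smooth simplex sending $(t_0,\dots,t_n)$ to the minimizer of $\sum t_jd(\cdot,y_j)^2$. This is compatible with faces, permutations and isometries, and a simplex with vertices in a flat lies in that flat. The van Est class of $\omega$ is represented by $(g_0,\dots,g_k)\mapsto\int_{[g_0o,\dots,g_ko]}\omega$. Indeed, this is Dupont's formula \cite{Dupont} for iterated geodesic cones, and the geodesic homotopy between the two kinds of simplices is equivariant and compatible with faces.

Given a generic tuple $(z_j)_{j\in J}$, we define chains $\Pi(L)$ in $Y$ for nonempty $L\subset J$. If $L$ has no ideal index, put $\Pi(L)=[z_l]_{l\in L}$. If $L$ has exactly one ideal index, or consists of two ideal indices, put $\Pi(L)=0$. Otherwise put $\Pi(L)=m(L)*D(L)$. Here $m(L)$ is the barycenter of the points $\pr(z_i,z_j;z_l)$ with $i,j,l\in L$ distinct and $i,j$ ideal, and
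$$D(L)=\sum_{i\in L}\eps_L(i)\bigl(\Pi(L\setminus i)-T^Y_i(L\setminus i)\bigr).$$

We claim that $\partial\Pi(L)=D(L)$ whenever $|L|\geq2$. This is clear if there is no ideal index. In the two cases where we set $\Pi(L)=0$, every bracket in $D(L)$ is zero. In the remaining case $|L|\geq3$, and induction, Lemma \ref{lem T} and \eqref{sym} give
$$\partial D(L)=\sum_{i\neq j}\eps_L(i,j)\bigl(\Pi-T^Y_j-T^Y_i+\Sigma^Y_{ij}\bigr)(L\setminus ij)=0,$$
which proves the claim. For $J=\{0,\dots,k\}$ we now set
\begin{equation}\label{def V}
V_\omega(z)=\int_{\Pi(J)}\omega+\sum_{i\text{ ideal}}\eps_J(i)\int_{T^Y_i(J\setminus i)}\eta_{z_i}.
\end{equation}

\begin{prop}\label{prop V}
The function $V_\omega$ is an alternating mixed cocycle, and its class on $X$ evaluates to $\omega$.
\end{prop}

\begin{proof}
By construction $V_\omega$ is continuous, invariant and alternating. Let $|J|=k+2$. Since $D(J)$ is a boundary, $\int_{D(J)}\omega=0$. With $i$ running over the ideal indices, the coboundary of the first term of \eqref{def V} is therefore
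$$\sum_i\eps_J(i)\int_{T^Y_i(J\setminus i)}\omega=\sum_i\eps_J(i)\int_{B^Y_i(J\setminus i)}\eta_{z_i}=\sum_i\sum_{j\neq i}\eps_J(i,j)\int_{T^Y_i(J\setminus ij)}\eta_{z_i}.$$
We used Stokes' theorem, and the fact that $\Sigma^Y_{ij}$ lies in $F_{z_i,z_j}$, where $\eta_{z_i}$ vanishes. The coboundary of the second term is the same sum with $\eps_J(j,i)$ in place of $\eps_J(i,j)$. Hence $dV_\omega=0$. On $Y^{k+1}$ the function $V_\omega$ is the van Est cocycle, so Lemma \ref{lem chase}(1) applies.
\end{proof}

\section{Residues and growth}\label{sec residues}

\subsection{Periods along tori}\label{sec periods}

We first check that \eqref{def r} makes sense. An element of $L^0(X^{k+1})^G$ has a strictly invariant Borel representative \cite[Proposition B.5]{Zimmer}. By Fubini's theorem and transitivity, an invariant null set has null slices over every point of $X$ and over every opposite pair. So the slices in \eqref{def r} are well defined $A$-invariant function classes, and identities between invariant cochains pass to slices. From
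\begin{align*}
(dc)(x,\cdot)&=c-d\bigl(c(x,\cdot)\bigr),\\
(dc)(x,x',\cdot)&=c(x',\cdot)-c(x,\cdot)+d\bigl(c(x,x',\cdot)\bigr)
\end{align*}
we see that $r_1$ and $r_2$ anticommute with $d$.

From now on we use ordered chains, since our cocycles need not be alternating. Let $p\geq1$, $v=(v_1,\dots,v_p)\in\fa^p$ and $a_j=e^{v_j}$. Given $z=(z_0,\dots,z_p)$ in $X\sqcup Y$, define for $L\subset\{1,\dots,p\}$
$$\Theta_\emptyset=(z_0),\qquad\Theta_L=z_{|L|}*\sum_{j\in L}\eps_L(j)(a_j-1)\Theta_{L\setminus j}.$$
As the $a_j$ commute, induction shows that the sum is a cycle, so that
\begin{equation}\label{Koszul}
\partial\Theta_L=\sum_{j\in L}\eps_L(j)(a_j-1)\Theta_{L\setminus j}.
\end{equation}
The chain $\Theta_v(z)=\Theta_{\{1,\dots,p\}}$ is a barycentrically subdivided cube whose opposite faces are matched by the $a_j$. It is a signed sum of $2^pp!$ simplices $(b_pz_p,\dots,b_0z_0)$, where each $b_n$ is a product of some of the $a_j$, without repetition.

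\begin{lem}\label{lem period}
\begin{enumerate}
\item Let $f\in L^0(X^{p+1})^A$ be a cocycle. For each $v$, the function $z\mapsto f(\Theta_v(z))/p!$ on $X^{p+1}$ is almost everywhere equal to a constant $\Per f(v)$. This constant is zero if $f$ is the coboundary of an $A$-invariant cochain.
\item If $c$ is a mixed cocycle and $f$ is $r_1c$ or $r_2c$, then $p!\Per f(v)=f(\Theta_v(o,\dots,o))$.
\item Suppose that $f(z_0,\dots,z_p)=\alpha[u(z_0),\dots,u(z_p)]$, where $\alpha\in\wedge^p\fa^*$ and $u$ is an $\fa$-valued map on an $A$-invariant set with $u(az)=u(z)+\log a$. Then $f(\Theta_v(z))=p!\,\alpha(v)$ for all $z_0,\dots,z_p$ in this set.
\end{enumerate}
\end{lem}

\begin{proof}
Take three tuples $z,z',z''$ and write $\Theta'_L$ for the chains built from $z'$. Define recursively
$$\Xi_L=z''_{|L|}*\Bigl(\Theta_L-\Theta'_L-\sum_{j\in L}\eps_L(j)(a_j-1)\Xi_{L\setminus j}\Bigr).$$
By \eqref{Koszul} and induction the bracket is a cycle, and so it equals $\partial\Xi_L$. For $A$-invariant $f$ we obtain
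$$f(\Theta_v(z))-f(\Theta_v(z'))=df(\Xi_{\{1,\dots,p\}}).$$
In each simplex of $\Xi_L$, the vertices are $A$-translates of different variables among the $z_n,z'_n,z''_n$. So the right-hand side vanishes for almost all $z,z',z''\in X^{p+1}$. This gives the first claim of (1), and the second follows from \eqref{Koszul}.

For (2), take $z'=z''=(o,\dots,o)$. For almost every $z\in X^{p+1}$, all the simplices involved remain generic when preceded by $wx^+$ or by $(x^\pm,x^\mp)$. So the right-hand side vanishes again.

For (3), put $\mu(s_0,\dots,s_n)=(u(s_1)-u(s_0))\wedge\dots\wedge(u(s_n)-u(s_0))$. For any point $s$ and simplex $\sigma$ we have $\mu(s*(a_j-1)\sigma)=v_j\wedge\mu(\sigma)$. By induction, $\mu(\Theta_L)=|L|!\bigwedge_{j\in L}v_j$.
\end{proof}

For $\xi=[c]\in H^k_m(G\curvearrowright X)$ we define $R_1\xi=\Per(r_1c)$ if $k\geq2$, and $R_2\xi=\Per(r_2c)$ if $k\geq3$. For the moment these are just functions on $\fa^{k-1}$ and $\fa^{k-2}$ which depend linearly on $\xi$.

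\subsection{Proof of Theorem \ref{thm all}}

By Lemma \ref{lem period}(2), the residues of a mixed cocycle can be computed with all the free variables in the flat $Ao$.

By \eqref{S one} and \eqref{h flat},
$$r_1S_\alpha(e^{u_0}o,\dots,e^{u_{k-1}}o)=\Bigl(\alpha-\frac1{|W|}\sum_{w\in W}w\alpha\Bigr)[u_0,\dots,u_{k-1}].$$
The average vanishes by Lemma \ref{lem W}, so $R_1[S_\alpha]=\alpha$ by Lemma \ref{lem period}(3). In the same way $R_2[I_\beta]=\frac12(\beta+w_0\beta)=\beta$, because $\pr(x^+,x^-;\cdot)$ is the identity on $Ao$.

The other residues vanish. First, $r_2$ kills the alternating cocycles $V_\omega$ and $S_\alpha$. Next, $I_\beta$ is zero on tuples with one ideal entry. Finally, for $y_1,\dots,y_k\in Ao=F_{wx^+,wx^-}$, Lemma \ref{lem eta} gives
$$V_\omega(wx^+,y_1,\dots,y_k)=\int_{[y_1,\dots,y_k]}\eta_{wx^+}=0 .$$

Together with Theorems \ref{thm I} and \ref{thm S} and Proposition \ref{prop V}, this shows that $(ev,R_1,R_2)$ sends $[V_\omega+S_\alpha+I_\beta]$ to $(\omega,\alpha,\beta)$. The map of the theorem is thus injective. Its source and target have the same finite dimension by Theorem \ref{thm Monod}. It is therefore an isomorphism with the stated inverse. In particular, the residues are always $w_0$-invariant alternating forms.

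For the cup product we may assume that $\xi$ and $\xi'$ have degree at least $2$. Represent them by the mixed cocycles $c,c'$ just obtained. Then $c\cup c'$ is a mixed cocycle. Its residues are computed on tuples whose entries lie in $Ao$, except for at most the first two. On such a tuple all arguments of $c'$ lie in $Ao$, and there $c'$ vanishes by Lemma \ref{lem eta}. So $\xi\cup\xi'$ has zero residues. It evaluates to $\omega\wedge\omega'$, and hence equals $[V_{\omega\wedge\omega'}]$. \qed

\subsection{Proof of Theorem \ref{thm growth}}

The constants $C_1,C_2,C_3$ below depend only on $G$ and $k$.

\subsubsection*{The lower bound}
We may assume that $\rho\neq0$ and that $c$ is strictly invariant. Then $E=\{|c|\geq\rho(t)\}$ is a $G$-invariant set. Let $\mathbf x$ be one of the points $wx^+$ or one of the pairs $(x^\pm,x^\mp)$, and let $E_{\mathbf x}$ be the slice of $E$ over $\mathbf x$. Fix a compact identity neighborhood $U\subset G$. For $g\in U$, the measure of $E_{g\mathbf x}=gE_{\mathbf x}$ is at least a fixed multiple of $\nu(E_{\mathbf x})$. The set $U\mathbf x$ has positive measure, because the orbit of $\mathbf x$ is open. By Fubini's theorem,
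\begin{equation}\label{slice}
\nu(E_{\mathbf x})\leq C_1\nu(E).
\end{equation}

Choose $j\in\{1,2\}$ such that $|R_j\xi|\,t^p\geq\rho(t)/2$, where $p=k-j\geq1$. Choose $v_1,\dots,v_p\in\fa$ of length $8t$ with
$$R_j\xi(v)=(8t)^p|R_j\xi|\geq8^p\rho(t)/2 .$$
For almost every $z\in X^{p+1}$, Lemma \ref{lem period}(1) expresses $R_j\xi(v)$ as a linear combination of at most $|W|2^pp!$ values $c(\mathbf x,b_pz_p,\dots,b_0z_0)$. The absolute values of the coefficients add up to at most $2^{p+1}$. So one of these values has modulus at least $4^{p-1}\rho(t)\geq\rho(t)$. In other words, the at most $|W|2^pp!$ sets
$$\{z\in X^{p+1}:(b_pz_p,\dots,b_0z_0)\in E_{\mathbf x}\}$$
cover $X^{p+1}$ up to a null set.

The function $b\mapsto\|d(b_*\nu)/d\nu\|_\infty$ on $A$ is locally bounded and submultiplicative, and $\|\log b_n\|\leq8pt$. Each of these sets therefore has measure at most $e^{C_2t}\nu(E_{\mathbf x})$. With \eqref{slice} we get
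$$1\leq|W|\,2^pp!\,C_1e^{C_2t}\,\nu(E),$$
which proves (1) because $t\geq1$.

\subsubsection*{The upper bound}
We claim that $e^{\delta\|\lambda\|}$ is integrable on $X^3$ for some $\delta>0$. We may replace $G$ by its adjoint group, so that $G,K,A,N$ are semialgebraic. The following maps are then semialgebraic: the Iwasawa and Bruhat decompositions, the logarithm on $N$, the norms, the isomorphism $A\to\R_{>0}^{\dim\fa}$ given by the simple roots, and the square root on $A$. These are all the operations defining $e^\lambda$. Hence, for each simple root $\gamma$ and each sign,
$$\varphi(\kappa_1,\kappa_2,\kappa_3)=\exp\bigl(\pm\gamma(\lambda(\kappa_1P;\kappa_2P,\kappa_3P))\bigr)$$
is a semialgebraic function on a conull open subset of $K^3$.

The Zariski closure of the graph of $\varphi$ has dimension $\dim K^3$ \cite[Section 2.8]{BCR}. So $\varphi$ satisfies an equation $\sum_{n=0}^dQ_n\varphi^n=0$, where the $Q_n$ are polynomial functions on $K^3$ and $Q_d$ is not identically zero. The $Q_n$ are bounded, so $\varphi$ is at most a constant times $|Q_d|^{-1}$. Now $Q_d$ is a nonzero analytic function on a compact connected manifold. By the Weierstrass preparation theorem, a small negative power of $|Q_d|$ is integrable. This proves the claim.

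Let $\Delta(x_0,\dots,x_k)$ be the maximum of the numbers $\|\lambda(x_i;x_j,x_l)\|$. By the claim, $e^{\delta\Delta}$ is integrable. The formulas of Theorems \ref{thm I} and \ref{thm S} give
\begin{equation}\label{pointwise}
|S_\alpha+I_\beta|\leq\rho(C_3\Delta),
\end{equation}
and (2) follows from Markov's inequality.

\subsubsection*{Conclusion}
A nonzero class in $NH^k$ has a nonzero residue by Theorem \ref{thm all}. Then $\rho(t)\to\infty$, and by (1) no representative is essentially bounded. \qed

\subsection{Proof of Corollary \ref{cor}}

A bounded class has zero residues by Theorem \ref{thm growth}(1). Conversely, let $\xi$ have zero residues. The map $H^k_{m,b}(G)\to H^k_m(G)$ is onto \cite{KRS1}, and evaluation is an isomorphism in bounded cohomology. So there is a bounded class $\xi'$ on $X$ with $ev\,\xi'=ev\,\xi$. Its residues vanish too, and $\xi=\xi'$ by Theorem \ref{thm all}.

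Now let $\xi$ be arbitrary. Theorem \ref{thm growth}(1) with $t=r$ gives $\|\xi\|_r\geq e^{-C}\rho(r)$. The class $\xi-[S_\alpha+I_\beta]$ has zero residues, so it is bounded. Since $e^{\delta\Delta}$ is integrable, the $L^s$-norm of $\Delta$ is $O(s)$. By \eqref{pointwise} we get $\|\xi\|_r=O(1+\rho(r))$. \qed

\section{Products of hyperbolic spaces and special linear groups}\label{sec examples}

\subsection{Products of real hyperbolic spaces}

In the upper half space, $h_\infty$ is the logarithm of the height. For the standard norm on the translation group $N$, the map $\pr$ is the orthogonal projection to a geodesic, and $\lambda(\infty;x',x'')=\log\|x'-x''\|$. Consequently
$$\lambda(x_0;x_1,x_3)-\lambda(x_0;x_1,x_2)=\log b(x_0,x_1,x_2,x_3),\qquad b=\frac{\|x_2-x_0\|\|x_3-x_1\|}{\|x_2-x_1\|\|x_3-x_0\|}.$$
For a product of groups $\mathrm{Isom}^+(\mathbb H^n)$ we read $\log b\in\fa$ factor by factor. Here $w_0=-1$, and for every even $k\geq4$ Theorem \ref{thm I} becomes
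$$I_\beta=\sum_{i<j}(-1)^{i+j}\beta\bigl(\log b(x_i,x_j,x_{l_0},x_{l_1}),\dots,\log b(x_i,x_j,x_{l_0},x_{l_{k-2}})\bigr),$$
where $l_0<\dots<l_{k-2}$ are the indices other than $i$ and $j$.

For $k=3$, the symmetry $\lambda_{j,l}=\lambda_{l,j}$ shows that $T^\fa_0(\{1,2,3\})$ has the same boundary as $[\lambda_{1,2},\lambda_{2,3},\lambda_{1,3}]$. The four terms of \eqref{def S} are equal, because $b$ is invariant under the Klein four-group. We find
$$S_\alpha=4\,\alpha\bigl(\log b(x_0,x_1,x_2,x_3),\log b(x_1,x_2,x_3,x_0)\bigr),$$
which is the cocycle of \cite[Theorem 2]{BS}.

For the cocycle $c=\beta(\log b(x_0,\dots,x_3),\log b(x_1,\dots,x_4))$ of \cite[Theorem 3]{BS}, substitution in \eqref{def r} gives
$$r_2c(z_0,z_1,z_2)=\tfrac12\beta\bigl[\log\|z_0\|,\log\|z_1\|,\log\|z_2\|\bigr].$$
So $R_2[c]=\beta/2$ by Lemma \ref{lem period}(3), and with the normalization \eqref{standard} the class of $c$ is $\frac12\inj(\beta)$. The residue shows directly that $[c]\neq0$ for $\beta\neq0$. In \cite{BS} this was obtained only through the spectral sequence.

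\subsection{The groups $\mathrm{SL}(n,\mathbb K)$ for $\mathbb K=\R,\mathbb C$}

Here $X$ is the space of complete flags $F=(F^a)$ of $\mathbb K^n$. The component of an element of $N$ along the $a$-th simple root $\gamma_a$ is its matrix entry $(a,a+1)$. A flag $F'$ opposite to $F$ determines a point of the projective line $P(F^{a+1}/F^{a-1})$, namely the image of $(F')^{n-a}\cap F^{a+1}$. The flag $F$ itself determines the point $F^a/F^{a-1}$. Normalizing $(F,F')$ to $(x^+,x^-)$, we see that
$$\gamma_a\bigl(h_F\pi(F,F';F''')-h_F\pi(F,F';F'')\bigr)$$
is $\log b$ of the four points determined by $F,F',F'',F'''$. By the remark following the proof of Theorem \ref{thm I}, every class $\inj(\beta)$ is thus represented by a sum of $\binom{k+1}2$ evaluations of $\beta$ on logarithms of such cross ratios. For $n=3$ and $a=2$ these are the moduli of the cross ratios $z_{ij}^{\pm1}$ used in \cite[Theorem 5]{BS}.

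\end{document}
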